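\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\oD}{\overline D}
\newcommand{\step}[1]{\smallskip\noindent\textsl{#1}:}

\begin{document}

\title[Chemical distance via the ergodic theorem]
{A short proof of the sharp distance asymptotic\\ in long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chemical distance $D$ in long-range percolation on $\R^d$ and $\Z^d$ with
edge intensity $\beta|x-y|^{-s}$, where $s\in(d,2d)$. Put $\gamma:=s/(2d)$ and
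$\Delta:=1/\log_2(1/\gamma)$. Biskup and Lin proved that, on $\R^d$, the distance $D(0,x)$
is asymptotic in probability along rays to $\phi(|x|)(\log|x|)^\Delta$, for a positive
continuous $\phi$ with $\phi(r^\gamma)=\phi(r)$. We give a short, self-contained proof.
It rests on the fact that inserting one random edge between two large sets hardly changes
the distance. This gives a subadditive inequality for $D$ itself, and concentration then
follows from the mean ergodic theorem. The convergence holds in $L^1$ and uniformly in the
direction. The same proof works on $\Z^d$, for every $\beta>0$ and along every sequence of
endpoints tending to infinity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and main results}
In long-range percolation, far-away points are joined by random edges at a rate that decays
as a power of their separation. When this power lies strictly between $d$ and $2d$, the edges
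shrink distances to a polylogarithmic scale. The leading-order asymptotic of these distances
was found by Biskup and Lin~\cite{BL}. The purpose of this note is to derive it by a much
shorter argument.

We treat the continuum and the lattice together. Fix $d\ge1$, $s\in(d,2d)$, $\beta>0$ and a
norm $|\cdot|$ on $\R^d$. Let $\X$ be either $\R^d$ with Lebesgue measure or $\Z^d$ with
counting measure, and denote the measure by $\vol$ or $\dd u$. Let $\omega$ be the Poisson
process on $\X\times\X$ with intensity $q(u,v)\,\dd u\,\dd v$, where
\begin{equation}
q(u,v):=\tfrac12\beta\,|u-v|^{-s}\quad\text{for }u\ne v,\qquad q(u,u):=\tfrac12\beta .
\end{equation}
The points of $\omega$ are viewed as undirected \emph{edges}. (The value on the diagonal is
only a convenience, since loops do not affect distances.) A \emph{path} from $x$ to $y$ is a
sequence of $n\ge0$ edges $(u_1,v_1),\dots,(u_n,v_n)$, each taken in either orientation. With
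$v_0:=x$ and $u_{n+1}:=y$, we call the pairs $(v_i,u_{i+1})$ its \emph{linear segments} and
\begin{equation}
n+\sum_{i=0}^n\|u_{i+1}-v_i\|
\end{equation}
its \emph{cost}. Here $\|\cdot\|$ is $|\cdot|$ if $\X=\R^d$ and the $\ell^1$-norm if
$\X=\Z^d$. The \emph{chemical distance} $D(x,y)$ is the infimum of the costs of paths from
$x$ to $y$.

These are the two models of \cite{BL}. On $\R^d$, that paper puts intensity
$\beta|u-v|^{-s}$ on one of the two orientations of each pair, which produces the same
undirected edges. On $\Z^d$, $D$ is the graph distance when nearest neighbors are always
joined and any other pair is joined independently with probability
$1-\exp\{-\beta|u-v|^{-s}\}$. Set
\begin{equation}
\gamma:=\frac s{2d}\in(\tfrac12,1)\quad\text{and}\quad\Delta:=\frac1{\log_2(1/\gamma)}>1,
\quad\text{so that}\quad\gamma^\Delta=\tfrac12 .
\end{equation}
Our result is:

\begin{theorem}\label{thm}
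For $\X=\R^d$ as well as $\X=\Z^d$, there is a continuous function
$\phi\colon(1,\infty)\to(0,\infty)$ with $\phi(r^\gamma)=\phi(r)$ for all $r>1$ such that
\begin{equation}\label{E:main}
\lim_{|x|\to\infty}E\,\biggl|\frac{D(0,x)}{\phi(|x|)(\log|x|)^\Delta}-1\biggr|=0 .
\end{equation}
The function $t\mapsto\phi(\ee^t)t^\Delta$, extended by zero to $t=0$, is convex on
$[0,\infty)$.
\end{theorem}

This contains both main theorems of \cite{BL}, namely Theorems~1.2 and~1.1 there:

\begin{corollary}\label{cor}
\textup{(1)} On $\R^d$, for each $x\ne0$, the ratio $D(0,rx)/[\phi(r)(\log r)^\Delta]$ tends
to $1$ in probability as $r\to\infty$.

\textup{(2)} On $\Z^d$, there are $c,C\in(0,\infty)$ such that
$c(\log|x|)^\Delta\le D(0,x)\le C(\log|x|)^\Delta$ with probability tending to $1$ as
$|x|\to\infty$.
\end{corollary}

\subsection{Remarks and open questions}
Let us explain where the simplification comes from. If $|x|\approx r$, then balls of radius
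slightly above $r^\gamma$ around $0$ and $x$ are likely to be joined by an edge $(u,v)$, and so
\begin{equation}\label{E:idea}
D(0,x)\le D(0,u)+1+D(v,x).
\end{equation}
The difficulty is that the edge and the two distances on the right are dependent. In \cite{BL}
independence is enforced by confining paths to bounded regions. The resulting restricted
distance is evaluated at a random point whose law is preserved by the recursion, and is shown
to concentrate by estimates on its second and third moments. The confinement is then removed
through a sequence of intermediate distances and perturbations in $\beta$.

None of these steps is needed here. We show that \eqref{E:idea} holds, up to an error of
bounded mean, for a \emph{uniformly random} pair $(u,v)$ from the two balls, although this
pair is typically not an edge. Indeed, turning it into an edge can only decrease $D(0,x)$, and
it barely changes the law of $\omega$. Averaged over $x$, the inequality involves only a
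stationary random field and its spatial averages. It can therefore be iterated down to a fixed
scale, where the ergodic theorem applies. No decorrelation estimate for $D$ is required.

On $\Z^d$, the existence of the limit was left open in \cite{BL}. Biskup and
Krieger~\cite{BKr} later proved the asymptotic for all but a vanishing fraction of the points
in a large ball, and for $\beta$ outside an at most countable set. For the present model,
Theorem~\ref{thm} removes both restrictions. On the other hand, \cite{BKr} allows kernels that
are only asymptotic to $|u-v|^{-s}$, while our Lemma~\ref{lem-shift} uses the exact power law.
It is also shown in \cite{BKr} that $\phi$ is not constant on $\Z^d$ when $\beta$ is large.
Our proof does not decide whether this is so for all $\beta$, and it gives no rate in
\eqref{E:main}.

\subsection{Earlier work and connections}
The exponent $\Delta$, and the dyadic structure of paths behind \eqref{E:idea}, are due to
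Biskup~\cite{B1,B2}. For the other ranges of $s$, see Benjamini, Kesten, Peres and
Schramm~\cite{BKPS} ($s<d$), Coppersmith, Gamarnik and Sviridenko~\cite{CGS} ($s=d$), Ding and
Sly~\cite{DS} and B\"aumler~\cite{Bau} ($s=2d$), and Berger~\cite{Ber} ($s>2d$).

Several ingredients of our proof are borrowed. From \cite{BL} we take the use of subadditivity
along doubly-exponential scales, and the derivation of convexity from balls of unequal radii.
The recursion in Lemma~\ref{lem-ball} is that of Trapman~\cite{Tr} and Biskup~\cite{B2}; see
also Lakis, Lengler, Petrova and Schiller~\cite{LLPS}. We solve it by concavity, as is done
for a related recursion in \cite[Section~2.1]{BKr}. Identity \eqref{E:mecke} is an elementary
case of the Mecke equation~\cite[Chapter~4]{LP}. Applying the ergodic theorem at a fixed scale
and then letting the scale grow is the familiar route to $L^1$-convergence in Kingman's
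theorem~\cite{Ki}.

No result on long-range percolation is assumed. Apart from textbook facts, such as the
superposition, thinning and mapping properties of Poisson processes~\cite{LP}, we use only the
van den Berg--Kesten (BK) inequality~\cite{vdBK}: in a graph with independent edges, the
probability that several increasing events are witnessed by disjoint finite sets of present
edges is at most the product of their probabilities.

\subsection{Outline}
Section~\ref{sec2} introduces an averaged distance, bounds it from below and proves the
subadditive inequality (Proposition~\ref{prop-sub}). In Section~\ref{sec3} we show that the
averaged distance converges along doubly-exponential scales (Proposition~\ref{prop-lim}) and
that the limit is convex. Section~\ref{sec4} passes from averages to individual endpoints.

\section{Averaged distance}\label{sec2}

Throughout, $c$ and $C$ denote positive finite constants that depend only on the model and may
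change from line to line. We use without comment that $D$ is symmetric, obeys the triangle
inequality and $D(x,y)\le\|x-y\|$, does not increase when edges are added, and has a
translation-invariant law.

\subsection{Definition and lower bound}
Let $B(r):=\{u\in\X\colon|u|\le r\}$, so that $cr^d\le\vol B(r)\le Cr^d$ for $r\ge1$. For a
bounded Borel set $A\subset\X$ of positive volume, define the \emph{averaged distance}
\begin{equation}
\oD(x,A):=\frac1{\vol A}\int_A D(x,x+u)\,\dd u .
\end{equation}
The following bound is needed only to show that $\phi$ is positive.

\begin{lemma}\label{lem-ball}
For all $k\ge1$, we have $E\vol\{y\colon D(0,y)\le k\}\le\exp\{Ck^{1/\Delta}\}$.
Consequently, $E\oD(0,B(r))\ge c(\log r)^\Delta$ for all large $r$.
\end{lemma}

\begin{proof}
Define a graph $G$ on $\Z^d$ by joining distinct $u,v$ if $|u-v|_\infty=1$ or if an edge of
$\omega$ connects the cells $u+[0,1)^d$ and $v+[0,1)^d$. The edges of $G$ are independent and
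are present with probability at most $C|u-v|^{-s}$. For integers $n\ge1$, let $V(n)$ be the
expected number of sites reachable from $0$ by a $G$-path with at most $n$ vertices. A linear
segment of length $w$ can be traced by at most $Cw+1$ steps in $G$, and an edge of $\omega$ by
at most one. Hence $D(0,y)\le k$ implies that the cell of $y$ is reachable using at most $Ck$
vertices. It thus suffices to prove $\log V(n)\le Cn^{1/\Delta}$.

Let $n\ge2$ and $x\ne0$. A self-avoiding $G$-path from $0$ to $x$ with at most $n$ vertices
contains an edge $(u,v)$ with $|u-v|\ge|x|/n$. Deleting it leaves disjoint paths from $0$ to
$u$ and from $v$ to $x$ with at most $j$ and $n-j$ vertices, for some $1\le j<n$. Applying the
BK inequality and summing over $u$, $v$ and $j$, we see that such a path exists with
probability at most $CH|x|^{-s}$, where
\begin{equation}
H:=n^{s+1}\max_{1\le j<n}V(j)V(n-j)\ge1 .
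\end{equation}
Since $s>d$, we get $V(n)\le1+\sum_{x\ne0}\min\{1,CH|x|^{-s}\}\le CH^{d/s}$. So, for a
constant $K>0$,
\begin{equation}\label{E:rec}
\log V(n)\le K\log n+\frac1{2\gamma}\max_{1\le j<n}\bigl[\log V(j)+\log V(n-j)\bigr],
\qquad n\ge2 .
\end{equation}
The function
\begin{equation}
h(t):=K\sum_{i\ge0}\gamma^{-i}\log(1+2^{-i}t),\qquad t\ge0,
\end{equation}
is finite and concave, and obeys $h(t)=K\log(1+t)+\gamma^{-1}h(t/2)$. As $V(1)=1$ and
$h(j)+h(n-j)\le2h(n/2)$, induction in \eqref{E:rec} gives $\log V(n)\le h(n)$. If
$2^m\le n<2^{m+1}$, then the substitution $i=m+l$ yields
\begin{equation}
h(n)\le K\gamma^{-m}\sum_{l\in\Z}\gamma^{-l}\log(1+2^{1-l})\le Cn^{1/\Delta},
\end{equation}
because $1<\gamma^{-1}<2$ makes the series converge and $\gamma^{-m}=2^{m/\Delta}$.

For the second claim, take $k:=c(\log r)^\Delta$ with $c$ so small that
$\exp\{Ck^{1/\Delta}\}\le\sqrt r$. Then
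$E\oD(0,B(r))\ge k(1-\sqrt r/\vol B(r))\ge k/2$ for large $r$.
\end{proof}

\subsection{Subadditivity in $L^1$}
Call a pair $(A,A')$ of Borel subsets of $B(r)$ \emph{$r$-admissible} if
\begin{equation}
\vol A\cdot\vol A'\ge r^s(\log r)^{2\Delta+2}.
\end{equation}
Two balls of radius $r^\gamma$ fail this condition by a logarithmic factor. To absorb that
factor we work with the balls
\begin{equation}
B_t:=B(\rho(t)),\quad\text{where}\quad\rho(t):=\ee^{t+\sqrt t}.
\end{equation}

\begin{lemma}\label{lem-adm}
If $a,b\in(0,t)$ and $a+b=2\gamma t$, then $(B_{\lambda a},B_{\lambda b})$ is
$\rho(\lambda t)$-admissible for all sufficiently large $\lambda$.
\end{lemma}

\begin{proof}
Both balls lie in $B_{\lambda t}$. Since $s=2d\gamma$,
\begin{equation}
\frac{\vol B_{\lambda a}\cdot\vol B_{\lambda b}}{\rho(\lambda t)^s}
\ge c\exp\bigl\{d\sqrt\lambda\,(\sqrt a+\sqrt b-2\gamma\sqrt t\,)\bigr\}.
\end{equation}
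This exceeds every power of $\lambda$ as $\lambda\to\infty$, because
$\sqrt a+\sqrt b>(a+b)/\sqrt t=2\gamma\sqrt t$.
\end{proof}

The key estimate of the paper is:

\begin{proposition}[Subadditivity]\label{prop-sub}
There are constants $r_0$ and $C$ such that, for all $r\ge r_0$, all $x\in B(r)$ and all
$r$-admissible pairs $(A,A')$,
\begin{equation}\label{E:sub}
E\bigl(D(0,x)-\oD(0,A)-\oD(x,A')\bigr)_+\le C .
\end{equation}
Moreover, $ED(0,x)\le C(\log r)^\Delta$ for all $r\ge r_0$ and $x\in B(r)$.
\end{proposition}

\begin{proof}
\step{STEP 1: Inserting an edge}
Write $D:=D(0,x)$. On $A\times(x+A')$ we have $q\ge\kappa:=\frac12\beta(3r)^{-s}$. Hence
$\omega$ is the superposition of $N$ independent uniform points of $A\times(x+A')$ and an
independent Poisson process, where $N$ is Poisson with mean
\begin{equation}
\Lambda:=\kappa\vol A\cdot\vol A'\ge c(\log r)^{2\Delta+2}.
\end{equation}
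Let $(U,U')$ be one more uniform point of $A\times(x+A')$, independent of everything else, and
let $D^+$ be the distance from $0$ to $x$ once this edge is added to $\omega$. Since
$P(N+1=n)=\frac n\Lambda P(N=n)$,
\begin{equation}\label{E:mecke}
ED^+=E\bigl[D\,N/\Lambda\bigr].
\end{equation}
Clearly $D^+\le D$ and $D^+\le D(0,U)+1+D(x,U')$, and so
\begin{equation}
\bigl(D-D(0,U)-D(x,U')-1\bigr)_+\le D-D^+ .
\end{equation}
Take expectations, using Jensen's inequality for the average over $(U,U')$. With
$\delta:=(\log r)^{-\Delta}$, the bound $D\le Cr$ then gives
\begin{equation}
E\bigl(D-\oD(0,A)-\oD(x,A')-1\bigr)_+\le E\bigl[D\,(1-N/\Lambda)\bigr]
\le\delta\,ED+Cr\,P\bigl(N<(1-\delta)\Lambda\bigr).
\end{equation}
By the Chernoff bound, the last probability is at most
$\ee^{-\delta^2\Lambda/2}\le\ee^{-c(\log r)^2}$. For large $r$ we conclude that
\begin{equation}\label{E:sub0}
E\bigl(D(0,x)-\oD(0,A)-\oD(x,A')\bigr)_+\le(\log r)^{-\Delta}ED(0,x)+2 .
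\end{equation}

\step{STEP 2: Bounding the mean}
Let $M_n:=\sup\{ED(0,x)\colon x\in B_{\gamma^{-n}}\}<\infty$. By Lemma~\ref{lem-adm}, for
large $n$ we may use \eqref{E:sub0} with $r:=\rho(\gamma^{-n})$ and
$A=A':=B_{\gamma^{1-n}}$. As $(\log r)^\Delta\ge2^n$, this gives
$M_n\le2M_{n-1}+2^{-n}M_n+2$, and therefore
\begin{equation}
(1-2^{-n})(M_n+2)\le2(M_{n-1}+2).
\end{equation}
Since $\prod_{n\ge1}(1-2^{-n})>0$, we get $M_n\le C2^n$. Given any large $r$, the least $n$
with $\gamma^{-n}\ge\log r$ satisfies $B(r)\subset B_{\gamma^{-n}}$ and
$2^n\le2(\log r)^\Delta$. This proves the second claim. Inserting it into \eqref{E:sub0}
proves \eqref{E:sub}.
\end{proof}

\section{Limit of the averages}\label{sec3}

\subsection{Convergence via the ergodic theorem}
For $t>0$ and $n\ge0$, set
\begin{equation}
X_n(t):=2^{-n}\,\oD(0,B_{t\gamma^{-n}}).
\end{equation}
Let $\theta_x$ be the measure-preserving map that translates all edges of $\omega$ by $-x$.
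Then $\oD(x,A)=\oD(0,A)\circ\theta_x$. Lemma~\ref{lem-adm} with $a=b=\gamma t$ and
Proposition~\ref{prop-sub} show that, for all $n$ larger than some $n_0(t)$,
\begin{equation}\label{E:point}
\sup_{x\in B_{t\gamma^{-n}}}
E\Bigl(2^{-n}D(0,x)-\tfrac12X_{n-1}(t)-\tfrac12X_{n-1}(t)\circ\theta_x\Bigr)_+\le C2^{-n}.
\end{equation}
This is enough to give:

\begin{proposition}\label{prop-lim}
For each $t>0$ there is a non-random $\ell(t)\in[ct^\Delta,Ct^\Delta]$ such that
$X_n(t)\to\ell(t)$ in $L^1$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix $t$ and drop it from $X_n(t)$ and $\ell(t)$. For integrable functions $Y$ of $\omega$,
define
\begin{equation}
S_nY:=\frac1{\vol B_{t\gamma^{-n}}}\int_{B_{t\gamma^{-n}}}Y\circ\theta_x\,\dd x
\quad\text{and}\quad T_nY:=\tfrac12(Y+S_nY).
\end{equation}
These operators are positive contractions of $L^1$ that commute with each other, fix constants
and preserve expectations. The mean ergodic theorem states that $S_nY\to EY$ in $L^1$. (To
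check this, approximate $Y$ by a bounded function of the edges with both ends in a fixed ball.
Distant translates of such a function are independent, so the variance of its average tends to
zero.)

Averaging \eqref{E:point} over $x$ shows that, for $n>n_0(t)$,
\begin{equation}\label{E:op}
X_n\le T_nX_{n-1}+\varepsilon_n,\quad\text{where}\quad\varepsilon_n\ge0
\quad\text{and}\quad E\varepsilon_n\le C2^{-n}.
\end{equation}
Thus $EX_n+C2^{-n}$ is eventually non-increasing, and $\ell:=\lim_nEX_n$ exists. Because
$(\log\rho(t\gamma^{-n}))^\Delta\sim2^nt^\Delta$, the bounds on $\ell$ follow from
Lemma~\ref{lem-ball} and Proposition~\ref{prop-sub}.

Now fix $m>n_0(t)$ and put $Y:=X_m-EX_m$. Iterating \eqref{E:op} gives
\begin{equation}\label{E:iter}
E\bigl(X_n-EX_m\bigr)_+\le\alpha_n+C2^{-m},\quad\text{where}\quad
\alpha_n:=\|T_n\cdots T_{m+1}Y\|_{L^1}.
\end{equation}
Commuting $S_n$ past $T_{n-1}\cdots T_{m+1}$ shows that
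\begin{equation}
\alpha_n\le\tfrac12\alpha_{n-1}+\tfrac12\|S_nY\|_{L^1}.
\end{equation}
The last term tends to zero by the ergodic theorem, and hence so does $\alpha_n$. Letting
$n\to\infty$ and then $m\to\infty$ in \eqref{E:iter}, we obtain $E(X_n-\ell)_+\to0$. The claim
follows from $EX_n\to\ell$ and the identity $|w|=2w_+-w$.
\end{proof}

\subsection{Scaling and convexity}
Set $\ell(0):=0$. The properties claimed for $\phi$ will come from:

\begin{lemma}\label{lem-conv}
The function $\ell$ is continuous and convex on $[0,\infty)$, and
$\ell(t)=2\ell(\gamma t)$.
\end{lemma}

\begin{proof}
The scaling relation follows from $X_{n-1}(t)=2X_n(\gamma t)$. Let $a,b>0$ satisfy
$\gamma<a/b<1/\gamma$ and put $t:=(a+b)/(2\gamma)$. Then $a,b<t$, so Lemma~\ref{lem-adm}
applies with $\lambda:=\gamma^{-n}$ for large $n$. Averaging \eqref{E:sub} over
$x\in B_{t\gamma^{-n}}$ gives $EX_n(t)\le EX_n(a)+EX_n(b)+C2^{-n}$. In the limit,
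\begin{equation}
2\ell\Bigl(\frac{a+b}2\Bigr)=\ell(t)\le\ell(a)+\ell(b).
\end{equation}
So $\ell$ is midpoint convex on each interval $(u,u/\gamma)$ with $u>0$. Being bounded there,
it is continuous and convex there. These open intervals cover $(0,\infty)$, and continuity at
$0$ follows from $0\le\ell(t)\le Ct^\Delta$.
\end{proof}

\section{Point-to-point scaling}\label{sec4}

It remains to replace the average over a ball by a single endpoint. We will prove:

\begin{proposition}\label{prop-pt}
Let $x_j\in\X$ and integers $n_j\to\infty$ be such that
$\gamma^{n_j}\log|x_j|\to t\in(0,\infty)$. Then $2^{-n_j}D(0,x_j)\to\ell(t)$ in $L^1$.
\end{proposition}

The upper bound is already contained in \eqref{E:point}. For the lower bound, we need to know
that the endpoint can be moved within a large set at little expense. For $x\ne0$, choose a
vector $\nu(x)$ among the coordinate vectors and their negatives so that
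$\nu(x)\cdot x=|x|_\infty$.

\begin{lemma}\label{lem-shift}
Let $k\ge1$ be real and let $x,z\in\X$ obey $|x|\ge k^2$, $\nu(x)\cdot z\ge0$ and
$|z|\le|x|/k^4$. Then
\begin{equation}
P\bigl(D(0,x)<k\bigr)\le P\bigl(D(0,x+z)<k\bigr)+C/k .
\end{equation}
\end{lemma}

\begin{proof}
We cut space along a random hyperplane and shift one half by $z$. Write $\nu:=\nu(x)$, let
$\xi$ be uniform on the real interval $(0,\nu\cdot x)$ and independent of $\omega$, and define
\begin{equation}
\Phi(u):=u+z\,1_{\{\nu\cdot u\ge\xi\}},\qquad u\in\X .
\end{equation}
This map is injective and preserves volume, with $\Phi(0)=0$ and $\Phi(x)=x+z$. Call a pair
$(u,v)$ \emph{cut} if exactly one of $\nu\cdot u$ and $\nu\cdot v$ is at least $\xi$. For a
given pair, this has probability at most $C|u-v|/|x|$.

Put $R:=|x|/k^2\ge1$ and thin $\omega$ as follows. Keep all uncut edges, discard the cut edges
with $|u-v|<R$, and keep each remaining cut edge independently with probability
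$p:=(1+k^{-2})^{-s}\ge1-sk^{-2}$. For uncut pairs, $q(u,v)=q(\Phi(u),\Phi(v))$. For cut pairs
with $|u-v|\ge R$, the bound $|z|\le R/k^2$ gives $|\Phi(u)-\Phi(v)|\le(1+k^{-2})|u-v|$, and
so $p\,q(u,v)\le q(\Phi(u),\Phi(v))$. Conditionally on $\xi$, the $\Phi$-images of the kept
edges therefore form a Poisson process with density at most $q$. We complete it to a process
$\omega'$ with the same law as $\omega$.

On $\{D(0,x)<k\}$, select a path of cost less than $k$ as a function of $\omega$ alone. It has
fewer than $k$ edges, and its linear segments have total $|\cdot|$-length at most $Ck$. Given
$\omega$, the probability that one of its segments is cut or one of its edges is discarded is
thus at most
\begin{equation}
C\,\frac{k+kR}{|x|}+k(1-p)\le\frac Ck .
\end{equation}
If neither happens, $\Phi$ maps the path to a path of the same cost from $0$ to $x+z$
in~$\omega'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pt}]
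We suppress the index $j$; all limits are as $j\to\infty$.

\step{STEP 1: Upper bound}
If $b>t$, then eventually $B(2|x|)\subset B_{b\gamma^{-n}}$. By \eqref{E:point} and
Proposition~\ref{prop-lim}, $E(2^{-n}D(0,y)-\ell(b))_+\to0$ uniformly in $y\in B(2|x|)$.
Letting $b\downarrow t$ and using the continuity of $\ell$, we get
\begin{equation}\label{E:up}
\sup_{y\in B(2|x|)}E\bigl(2^{-n}D(0,y)-\ell(t)\bigr)_+\to0 .
\end{equation}

\step{STEP 2: Lower bound at a nearby point}
Consider the half-ball
\begin{equation}
A:=\bigl\{x+z\colon z\in\X,\ \nu(x)\cdot z\ge0,\ |z|\le|x|(\log|x|)^{-5\Delta}\bigr\}.
\end{equation}
It eventually lies in $B(2|x|)$ and has volume $|x|^{d+o(1)}$. Pick $a\in(\gamma t,t)$ and put
$r:=\rho(a\gamma^{-n-1})$. Then $r=|x|^{a/(\gamma t)+o(1)}$ and $r^s=|x|^{2da/t+o(1)}$, so
$(A,A)$ is eventually $r$-admissible. Averaging \eqref{E:sub} over the endpoint in $B(r)$
yields
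\begin{equation}
2^{n+1}EX_{n+1}(a)\le2E\oD(0,A)+C .
\end{equation}
Choose $y\in A$ with $ED(0,y)\ge E\oD(0,A)$. Then $\liminf2^{-n}ED(0,y)\ge\ell(a)$. As $y$
does not depend on $a$, letting $a\uparrow t$ shows that this liminf is at least $\ell(t)$.
Together with \eqref{E:up} and $|w|=2w_+-w$, this implies
\begin{equation}\label{E:near}
2^{-n}D(0,y)\to\ell(t)\quad\text{in }L^1 .
\end{equation}

\step{STEP 3: Moving the endpoint}
Let $0<\lambda<\ell(t)$ and $k:=\lambda2^n$. Since $k$ is of order $(\log|x|)^\Delta$,
Lemma~\ref{lem-shift} eventually applies with $z:=y-x$. By \eqref{E:near},
\begin{equation}
P\bigl(2^{-n}D(0,x)<\lambda\bigr)\le P\bigl(2^{-n}D(0,y)<\lambda\bigr)+C/k\to0 .
\end{equation}
Hence the bounded random variable $(\ell(t)-2^{-n}D(0,x))_+$ tends to zero in probability, and
so in $L^1$. Combining this with \eqref{E:up} at the point $x$ finishes the proof.
\end{proof}

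The main results now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm}]
Define $\phi(r):=\ell(\log r)/(\log r)^\Delta$ for $r>1$. It is positive by
Proposition~\ref{prop-lim}, and its other properties follow from Lemma~\ref{lem-conv} and
$\gamma^\Delta=\frac12$. Given a sequence with $|x_j|\to\infty$, write
$\log|x_j|=t_j\gamma^{-n_j}$ with $n_j$ an integer and $t_j\in[1,1/\gamma]$. Each subsequence
has a further subsequence on which $t_j$ converges to some $t$. Along the latter,
Proposition~\ref{prop-pt} and the continuity of $\ell$ give
\begin{equation}
\frac{D(0,x_j)}{\ell(\log|x_j|)}=\frac{2^{-n_j}D(0,x_j)}{\ell(t_j)}\to1\quad\text{in }L^1 .
\end{equation}
This proves \eqref{E:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $u\mapsto\phi(\exp\{\ee^u\})$ is positive, continuous and periodic on $\R$. It is
therefore bounded away from $0$ and $\infty$, which with \eqref{E:main} gives~(2). It is also
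uniformly continuous. Since $\log\log|rx|-\log\log r\to0$ as $r\to\infty$, we have
$\phi(|rx|)(\log|rx|)^\Delta\sim\phi(r)(\log r)^\Delta$, and (1) follows from \eqref{E:main}.
\end{proof}

\end{document}
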